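# A short proof of the Cheng–Wang–Zhong–Wang theorem on placement delivery arrays, with the sharp subpacketization bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Wang, Zhong and Wang construct a coded caching scheme for $\binom mt q^t$ users from a $q$-ary matrix with $m$ columns. They prove that equal cache sizes force the matrix to be an orthogonal array of strength $t$. They also prove that maximal coded gain forces it to be a covering array of strength $m-t$, so that the subpacketization is at least $q^{m-t}$. We derive these results, and their scheme with subpacketization $q^{m-1}$, from one elementary cancellation rule. The shorter argument also proves more: the gain is maximal if and only if the matrix is an orthogonal array of strength $m-1$. This raises the lower bound to the sharp value $q^{m-1}$.

## 1. Setting and results

### The construction

A *placement delivery array* (PDA), introduced in [2], is an $F\times K$ array of stars and symbols with the following property. Two cells holding the same symbol lie in different rows and different columns, and the other two corners of their rectangle are stars.

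If there are $S$ distinct symbols and every column has $Z$ stars, the array is a $(K,F,Z,S)$ PDA. It then gives a caching scheme with $K$ users, subpacketization $F$, memory ratio $Z/F$ and *load* $R=S/F$ [2]. The *gain* of a symbol is its number of occurrences.

Here is the construction of [1], with the full set of columns. Fix integers $q\ge2$ and $1\le t<m$. Put $Q=\{0,\dots,q-1\}$ and $[m]=\{1,\dots,m\}$. Let $\mathbf F$ be a matrix with $F\ge1$ rows, each in $Q^m$. We allow repeated rows.

The array $\mathbf P$ has one row for each row $f$ of $\mathbf F$. It has one column for each pair $(T,b)$, where $T\subseteq[m]$, $|T|=t$ and $b\in Q^T$. The cell in row $f$ and column $(T,b)$ is filled as follows.

- If $f_i=b_i$ for some $i\in T$, it holds a star.
- Otherwise it holds the symbol $(e,n)$. The word $e\in Q^m$ is obtained by overwriting $f$ with $b$ on $T$. The counter $n$ is the number of earlier cells in this column with the same word $e$.

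The matrix $\mathbf F$ is an *orthogonal array* (OA) of strength $s$ and index $\lambda$ if, in any $s$ of its columns, every $s$-tuple occurs exactly $\lambda$ times. Then $F=\lambda q^s$, and $\mathbf F$ is also an OA of every smaller strength. It is a *covering array* of strength $s$ if, in any $s$ columns, every $s$-tuple occurs at least once.

### What was known

The main result of [1] consists of its Theorems 3–5. We use the numbering of the arXiv version.

**Theorem A** (Cheng, Wang, Zhong and Wang).

1. *$\mathbf P$ is a $(K,F,Z,S)$ PDA if and only if $\mathbf F$ is an OA of strength $t$ and index $(F-Z)/(q-1)^t$.*
2. *If $\mathbf P$ is such a PDA and every symbol has gain $\binom mt$, then $\mathbf F$ is a covering array of strength $m-t$, and $F\ge q^{m-t}$.*
3. *If $\mathbf P$ is such a PDA, then $Z/F=1-(1-1/q)^t$ and $R\ge(q-1)^t$. If $R=(q-1)^t$, then $F\ge q^{m-t}$.*

Shangguan, Zhang and Ge [3] attained the load $(q-1)^t$ with $F=q^m$. Theorem 6 of [1] attains it with $F=q^{m-1}$, extending the case $t=1$ from [2]. Wu, Cheng, Li and Chen [4] later extended that scheme to other memory ratios.

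Thus the least subpacketization at load $(q-1)^t$ in this construction was known to lie between $q^{m-t}$ and $q^{m-1}$. I know of no proof of Theorem A other than the one in [1], and of no earlier improvement of its bound.

### What is new

We give a short, self-contained proof of the following theorem. It contains both Theorem A and [1, Theorem 6].

**Theorem 1.** *The array $\mathbf P$ is always a PDA, and the following hold.*

**(a)** *Every column has $Z$ stars if and only if $\mathbf F$ is an OA of strength $t$ and index $(F-Z)/(q-1)^t$. In that case $Z/F=1-(1-1/q)^t$.*

**(b)** *We have $R\ge(q-1)^t$, and the following are equivalent:*

- (i) *$R=(q-1)^t$;*
- (ii) *every symbol has gain $\binom mt$;*
- (iii) *$\mathbf F$ is an OA of strength $m-1$.*

Besides the simpler proof, the new result is the necessity of (iii). It improves the lower bound on $F$ by a factor of $q^{t-1}$ and closes the gap above. Part (b) does not assume equal cache sizes. As in [1], the bounds concern this construction, not arbitrary PDAs.

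## 2. Proof of Theorem 1

**The PDA property.** This routine check is as in [1]. Because of the counter, two cells holding $(e,n)$ lie in different columns. These columns are $(T,e|_T)$ and $(T',e|_{T'})$ with $T\ne T'$. Choose $i\in T'\setminus T$. The row $f$ of the first cell has $f_i=e_i$, so it has a star in the second column. In particular, the two rows are different. By symmetry, the remaining corner is also a star.

**A cancellation rule.** Let $g$ be a real function on $Q^U$, where $U\subseteq[m]$. For $i\in U$ and $T\subseteq U$, define
$$
L_ig(x)=\sum_{y\text{ agrees with }x\text{ outside }i}g(y),
\qquad
A_Tg(x)=\sum_{y\text{ differs from }x\text{ exactly on }T}g(y).
$$
Note that $L_ig(x)$ does not depend on $x_i$. Changing the coordinates in $T$ one at a time, in any order, gives
$$
A_T=\prod_{i\in T}(L_i-I), \tag{1}
$$
where $I$ is the identity operator and $A_\varnothing=I$.

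Each factor is injective. Indeed, if $L_ig=g$, then $g$ does not depend on $x_i$, so $g=L_ig=qg$, and hence $g=0$. Therefore **every $A_T$ is injective.**

**Proof of (a).** For $b\in Q^T$, let $h_T(b)$ be the number of rows $f$ with $f|_T=b$. Column $(T,b)$ has exactly $A_Th_T(b)$ non-star cells. The operator $A_T$ is injective and multiplies constant functions by $(q-1)^t$. Hence
$$
A_Th_T\equiv F-Z\quad\Longleftrightarrow\quad h_T\equiv\frac{F-Z}{(q-1)^t}.
$$
Taken over all $t$-sets $T$, this is the stated equivalence. The index also equals $F/q^t$, which gives the value of $Z/F$.

**Proof of (b).** For $x\in Q^m$, let $h(x)$ be the number of rows equal to $x$. A word $e$ can occur only in the $\binom mt$ columns $(T,e|_T)$. In such a column it occurs once for each row that differs from $e$ exactly on $T$, that is, $A_Th(e)$ times. So the symbol $(e,n)$ occurs once for each $t$-set $T$ with $n<A_Th(e)$.

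Consequently, for every $t$-set $T_0$,
$$
S=\sum_e\max_{|T|=t}A_Th(e)\ \ge\ \sum_eA_{T_0}h(e)=(q-1)^tF. \tag{2}
$$
The last equality holds because each row differs exactly on $T_0$ from $(q-1)^t$ words. This proves $R\ge(q-1)^t$.

Condition (i) says that (2) is an equality for every $T_0$. Condition (ii) says that whenever $n<A_Th(e)$ holds for one $T$, it holds for all $T$. Each is therefore equivalent to the statement
$$
A_Th\text{ is the same function for all }t\text{-sets }T. \tag{3}
$$

Let $i\ne j$, and let $B$ be a $(t-1)$-set containing neither. Such a set exists for every pair $i,j$, since $t<m$. By (1),
$$
A_{B\cup\{i\}}h-A_{B\cup\{j\}}h=A_B\,(L_ih-L_jh). \tag{4}
$$
Now $A_B$ is injective, and any two $t$-sets are joined by a sequence of one-element exchanges. So (3) is equivalent to
$$
L_1h=L_2h=\dots=L_mh. \tag{5}
$$

Since $L_ih$ does not depend on $x_i$, the common function in (5) depends on no coordinate. Thus (5) holds if and only if all the $L_ih$ equal one constant. But $L_ih(x)$ is the number of rows agreeing with $x$ in the $m-1$ coordinates other than $i$, so this is exactly (iii). ∎

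## 3. Consequences and comparison

**Theorem A follows.** Its first part is (a). If the gain is $\binom mt$, or if the load is $(q-1)^t$, then $\mathbf F$ is an OA of strength $m-1\ge m-t$ by (b). In particular it is a covering array of strength $m-t$, and
$$F\ge q^{m-1}\ge q^{m-t}.$$
The memory ratio and the load bound are stated in (a) and (b).

The construction in [1] assumes $t<m$, but its Theorems 3–5 are worded with $t\le m$. The case $t=m$ is covered too. The PDA property, part (a) and inequality (2) did not use $t<m$, and the remaining claims (strength $0$ and $F\ge1$) are trivial.

**Corollary 2.** *For $q\ge2$ and $1\le t<m$, the least $F$ for which the construction has load $(q-1)^t$ is exactly $q^{m-1}$. It is attained precisely by the OAs of strength $m-1$ and index $1$. Each of them gives a PDA with*
$$
(K,F,Z,S)=\Big(\tbinom mtq^t,\ \ q^{m-1},\ \ q^{m-1}-(q-1)^tq^{m-t-1},\ \ (q-1)^tq^{m-1}\Big).
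$$

*Proof.* The words with coordinate sum $0$ modulo $q$ form such an OA. Everything else is Theorem 1, since strength $m-1$ implies strength $t$. ∎

The existence statement in Corollary 2 is [1, Theorem 6]. Its optimality was shown there only for $t=1$.

**What has been simplified.** The proofs in [1] use three separate arguments.

| Statement | Argument in [1] | Argument here |
|---|---|---|
| Equal memory forces an OA | A recursively defined $q^t\times q^t$ block matrix and a recursion for its determinant | Factorization (1), and $g=qg\Rightarrow g=0$ |
| Maximal gain forces a covering array | The OA theorem, a case split on $t\ge m-t$, and an iteration between rows and symbols that repairs one coordinate at a time | Cancel $A_B$ in (4) |
| An OA of strength $m-1$ gives maximal gain | Two explicit injections between sets of rows, for index $1$ | The same identity (4), for any index |

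The idea of proving (a) by invertibility is from [1], whose matrix $\Phi_t$ is our $A_T$ acting on functions on $Q^T$. Joining $t$-sets by exchanges also appears there. The factorization (1) is standard in the theory of the Hamming scheme (see [5]), though we use no result from that theory.

The new observation is that the same operator, acting on functions on all of $Q^m$, counts the *symbols* of $\mathbf P$. Maximal gain then becomes the linear condition (3), and cancellation reduces every $t$ to the case $t=1$.

## 4. Supplement: the MDS scheme

This section is not needed for the results above. Two further schemes appear in [1]. The first, its Theorem 2, is a direct count for a different set of columns, and we do not revisit it. The second, its Theorem 7, takes the rows to be a linear $[m,m-t]_q$ MDS code with $m\ge2t$, and states that $R=q^t-1$.

The proof given there takes a codeword $f$ at Hamming distance $0<d(e,f)<t$ from a word $e$. It concludes that some scalar multiple of $f$ is at distance exactly $t$ from $e$. That step fails for $f=0$. The statement is nevertheless true, and the following pigeonhole proof needs no linearity.

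**Proposition 3.** *Let $\mathbf F$ be an OA of strength $m-t$ and index $1$, where $1\le t<m$ and $m\ge2t-1$. Then $S=q^m-q^{m-t}$, and so $R=q^t-1$.*

*Proof.* Call the rows codewords. Any values on $m-t$ coordinates extend to exactly one codeword. Hence $A_Th\le1$, and by (2), $S$ counts the words at distance exactly $t$ from some codeword. Distinct codewords differ in at least $t+1$ places, so no codeword is counted. It remains to show that every other word $e$ is counted.

Fix a $t$-set $T$, and let $c$ be the codeword agreeing with $e$ outside $T$. Choose $i\in T$ with $c_i\ne e_i$, and put $B=T\setminus\{i\}$. No codeword agrees with $e$ everywhere outside $B$, since it would have to be $c$.

For each of the $m-t+1$ positions $j\notin B$, let $c^j$ be the codeword agreeing with $e$ outside $B\cup\{j\}$. It must differ from $e$ at $j$, so the $c^j$ are distinct. Two of them, $c^j$ and $c^k$, agree outside the $(t+1)$-set $B\cup\{j,k\}$. They therefore differ at every position of $B$.

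So at each of the $t-1$ positions of $B$, at most one $c^j$ agrees with $e$. Since $m-t+1>t-1$, some $c^j$ differs from $e$ on all of $B\cup\{j\}$. This codeword is at distance exactly $t$ from $e$. ∎

An $[m,m-t]_q$ MDS code is an OA of strength $m-t$ and index $1$. When $m\ge2t$ it also has strength $t$, so Theorem 1(a) gives $Z/F=1-(1-1/q)^t$. Together with Proposition 3, this proves [1, Theorem 7].
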